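# Kleene algebra with commutativity conditions is undecidable even where its language model is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that provability in Kleene algebra with commutativity conditions is $\Sigma^0_1$-complete on a class of terms whose language equivalence is decidable. The terms are unambiguous and denote semilinear sets, only one pair of letters fails to commute, and one of these two letters occurs exactly once in each string. All equations produced by our reduction are true. We also prove that, for every non-transitive commuting relation, no finite set of Horn axioms sound for $*$-continuous Kleene algebras is complete even for semilinear terms. Our models yield a one-line inequality on three letters that is true but unprovable.

## 1 Introduction

The axioms of *Kleene algebra* prove exactly the true equations between regular expressions [10]. In program verification they are often combined with *commutativity conditions* $xy=yx$, which declare two primitive actions independent [2, 11]. There are then two theories to consider. An equation is *valid* if it holds for regular languages modulo the conditions, and *provable* if it follows from the axioms and the conditions.

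Validity has long been known to be undecidable [11, 12]. Kuznetsov [14] and Azevedo de Amorim, Zhang and Gaboardi [3] showed that provability is undecidable too. Xu, Zhou, Walker and Kincaid [17] then located the boundary. For a transitive commuting relation the two theories coincide and are decidable, and for any other relation both are undecidable.

All these negative results come from the ability of the *languages* to encode computations. They leave open whether the *axioms* are at fault. One could still hope that Kleene algebra, perhaps with a few more rules, is complete on terms whose languages are well understood, or at least that provability is decidable there.

We show that both hopes fail immediately beyond the commutative case. Suppose that all letters commute except for one pair $a,c$, and consider *simple terms*: sums of products $X\,c\,Y$, where $c$ occurs in neither $X$ nor $Y$. Their languages are semilinear, so validity is decidable. We prove three results.

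1. Over a fixed alphabet, provability of *valid* equations between *unambiguous* simple terms is $\Sigma^0_1$-complete (Theorem 7).
2. For every non-transitive commuting relation, no finite set of Horn axioms that hold in $*$-continuous Kleene algebras proves all valid inequalities between simple terms (Theorem 18).
3. Under $ab=ba$ and $bc=cb$, the inequality
$$(ab)^*\,c\,(ab)^*\ \le\ (a+ab+ab^2)^*\,c\,a^*\ +\ a^*\,c\,(a+ab+ab^2)^* \tag{1}$$
is valid but unprovable (Theorem 15). It says only that $m+n\le 2m$ or $m+n\le 2n$.

The proofs are geometric. We view a simple term as a union of lines. If a plane is covered by parallel lines, Kleene algebra can prove that every line in that plane is covered. However, it may be unable to prove that a line is covered when different parts of it are covered from different directions. We encode a computation as a chain of planes. Two or three of them cover the first line, but a proof has to follow the chain.

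**On the earlier undecidability proofs.** The reduction in [3] produces a provable inequality when a machine accepts and a false one when it rejects. Such a reduction cannot exist on a class where validity is decidable. We keep the two-counter machines of [3] and the effective inseparability argument of [14, 3]. The main new ingredient is a Kleene algebra in which true equations can be refuted.

**Structure of the paper.** Section 2 fixes notation. Section 3 gives the reduction and derives undecidability from an unprovability theorem. Section 4 constructs the models, and Section 5 uses them to prove that theorem and to refute (1). Section 6 treats arbitrary finite sets of axioms. Section 7 discusses related work. Three supporting lemmas are proved in the appendix.

## 2 Kleene Algebra and Simple Terms

A *Kleene algebra* is an idempotent semiring with a star operation satisfying $1+xx^*=x^*=1+x^*x$ and the induction rules
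$$xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y.$$
Here $x\le y$ means $x+y=y$. We write $x^+$ for $xx^*$. The algebra is *$*$-continuous* if $xy^*z=\sup_n xy^nz$ for all $x,y,z$.

### 2.1 Commuting conditions

Following [3], a *commutable set* is an alphabet with a reflexive symmetric relation. *Strings* are taken modulo swaps of adjacent related letters, and $l(e)$ is the set of strings denoted by a term $e$.

An equation $e=f$ is *provable* if it holds in every Kleene algebra whenever related letters are assigned commuting elements. It is *valid* if $l(e)=l(f)$. Equivalently, it holds under all such assignments in $*$-continuous algebras [12].

A *linear* subset of $\mathbb N^d$ has the form $\beta+\mathbb NP$, for a finite set $P$ of nonzero *periods*. A *semilinear* set is a finite union of linear sets. We use three known facts.

- **(F1)** The semilinear sets are, effectively, the Presburger-definable sets [6]. Thus they are Boolean combinations of linear inequalities and congruences. Each is a finite disjoint union of linear sets with linearly independent periods [5], and such a decomposition can be found by search.
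- **(F2)** Between terms whose letters commute pairwise, every valid equation is provable [15, 4, 17].
- **(F3)** A recursively enumerable set of pairs (two-counter machine, input) that contains all accepting pairs and no rejecting pair is $\Sigma^0_1$-complete. This follows from effective inseparability [14, 3].

### 2.2 Simple terms

Let $\Sigma_k=\{a,c,b_1,\dots,b_k\}$, where all pairs of letters commute except $a$ and $c$. Every non-transitive commutable set contains a copy of $\Sigma_1=\{a,b,c\}$. A countermodel over $\Sigma_1$ extends to the larger alphabet by sending the other letters to $0$.

Let $V\cong\mathbb N^{k+1}$ be the commutative monoid of strings without $c$. We write its elements as words, but add elements of $V\times V$ as vectors. We identify a string containing one $c$ with the vector $(m_1,m_2,y)\in\mathbb N^{k+2}$. Here $m_1$ and $m_2$ count the $a$'s before and after $c$, and $y$ counts the letters $b_j$. The map
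$$\pi:V\times V\to\mathbb N^{k+2},\qquad \pi(u,v)=ucv,$$
is additive and has finite fibres.

**Definition 1.** A term is *simple* if it is a finite sum of products
$$u_0u_1^*\cdots u_m^*\;c\;v_0v_1^*\cdots v_n^*\qquad(u_i,v_j\in V).$$
It is *unambiguous* if different choices of a summand and of exponents for its stars give different strings.

By (F2), every sum of products $XcY$ with $c$-free $X,Y$ is provably equal to a simple term. By (F1), unambiguity and validity are decidable for simple terms.

## 3 Undecidability on Valid Equations

### 3.1 Terms for unions of lines

We work over $\Sigma_{14}$ and set $b_{15}=1$. For $1\le i\le15$, define
$$L_i=ab_i,\qquad R_i=a\prod_{j\ne i}b_j .$$
The string $\zeta=L_icR_i$ does not depend on $i$. Together with the vectors $\pi(L_i,1)$, it forms a basis of $\mathbb Q^{16}$. Let $\rho:\mathbb Q^{16}\to\mathbb Q^{15}$ be the linear map that sends $\zeta$ to $0$ and $\pi(L_i,1)$ to the unit vector $\varepsilon_i$. Then $\rho\pi(1,R_i)=-\varepsilon_i$, so $L_i^*cR_i^*$ describes the $i$-th coordinate axis.

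A set $S\subseteq\mathbb Q^{15}$ is an *$i$-cylinder* if:

- it is a Boolean combination of homogeneous rational linear inequalities;
- $S+\mathbb Q\varepsilon_i=S$;
- replacing a negative coordinate by another negative number preserves membership.

For $J\not\ni i$, consider the integer points $\xi\in S$ with $\xi_i=0$ whose negative coordinates are exactly those in $J$. Let $S_J\subseteq\mathbb N^{15}$ be the set of their positive parts. Decompose $S_J$ as in (F1), and turn the decomposition into a term $t(S_J)$ by reading $\varepsilon_j$ as $L_j$. Define
$$T_i(S)=\sum_{J\not\ni i}t(S_J)\;L_i^*\,c\,R_i^*\prod_{j\in J}R_j^+ .$$
After distributing and reordering commuting factors, this is a simple term.

**Lemma 2.** *Let $S,S',S''$ be $i$-cylinders.*

1. *$T_i(S)$ is unambiguous. Its strings are the vectors*
$$n\zeta+\sum_j\pi\big(L_j^{\max(\xi_j,0)},R_j^{\max(-\xi_j,0)}\big)\qquad(n\in\mathbb N,\ \xi\in S\cap\mathbb Z^{15}),$$
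*and $\rho$ sends this vector to $\xi$.*
2. *If $S\subseteq S'\cup S''$, then $T_i(S)\le T_i(S')+T_i(S'')$ is provable.*
3. *If $S$ is also a $j$-cylinder, then $T_i(S)=T_j(S)$ is provable.*

### 3.2 Encoding a machine

Let $M$ be a deterministic two-counter machine together with an input. We take its states to be integers $\ge2$ and let halting configurations repeat forever. By adding idle steps, we may assume that the first two configurations of the run are not halting.

A *block* is a rational tuple $(\delta,q\delta,\alpha,\beta)$, where $\delta>0$, $q$ is a state and $\alpha,\beta>\delta$. A counter value $n$ is represented by $(n+2)\delta$. The *successor* of a block is obtained by executing the instruction at $q$. A counter entry is regarded as zero if it is at most $2\delta$, and increments and decrements change it by $\delta$.

A *stream* is an increasing rational sequence whose consecutive differences list a block, its successor, the next successor, and so on. A *window* is a finite list of at least eight consecutive positive terms of a stream.

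Any seven consecutive differences contain exactly one whole block. We can locate it because the smallest difference $\delta$ occurs precisely at the starts of blocks. Thus the last eight entries of a window $w$ determine a block and all later terms. Write $\operatorname{next}(w)$ for the next term, and $w'$ for $w$ followed by that term.

We call $w$ *running*, *accepting* or *rejecting* according to the state in this block. The last two properties persist under extension. All these notions are invariant under positive scaling. For windows of a fixed length, they are effectively definable by homogeneous linear inequalities, by quantifier elimination over $\mathbb Q$.

Let $s_1,s_2,\dots$ be the stream of the run of $M$, with $s_1=\delta=1$. Put $\sigma=(s_1,\dots,s_{11})$.

Name the coordinates of $\mathbb Q^{15}$ as $x_0,\dots,x_{11},g_1,g_2,g_3$, with the indices of $x$ read modulo 12. Put $w_r(\xi)=(x_{r+2},\dots,x_{r+11})$. Let $C_r$ be the set of points $\xi$ such that:

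- $g_1=g_2=g_3=0$ and $w_r(\xi)$ is a running window;
- $x_r\ne\operatorname{next}(w_r(\xi))$, or $w_r(\xi)'$ is accepting.

This is a cylinder in direction $x_{r+1}$. For a fixed window it is usually a plane with one line removed. The removed line consists of the points that carry the correct next value.

For a pattern $\alpha\in\{0,1,\bullet\}^4$, let $[\alpha]$ be the set of points with $(x_1,\dots,x_{11})\in\mathbb Q_{>0}\sigma$ whose coordinates $(g_1,g_2,g_3,x_0)$ match $\alpha$. Here $0$ means zero, $1$ means nonzero, and $\bullet$ means arbitrary. The set $[\alpha]$ is a cylinder in the direction of each $\bullet$.

**Definition 3.** Consider the families
$$\begin{aligned}
\mathcal C&=\{C_0,\dots,C_{11},\ [01{\bullet}1],\ [10{\bullet}1]\},\\
\mathcal E&=\{[{\bullet}100],\ [0{\bullet}10],\ [10{\bullet}0]\},\\
\mathcal F&=\{[1{\bullet}00],\ [{\bullet}010],\ [01{\bullet}0]\}.
\end{aligned}$$
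Taking each cylinder in its indicated direction, define
$$e_M=\sum_{S\in\mathcal C\cup\mathcal E}T(S),\qquad f_M=\sum_{S\in\mathcal C\cup\mathcal F}T(S).$$

**Lemma 4.** *The terms $e_M$ and $f_M$ are unambiguous, and $e_M=f_M$ is valid for every $M$.*

*Proof.* Both $\mathcal E$ and $\mathcal F$ partition the union of the six sets $[\alpha0]$ with $\alpha\in\{0,1\}^3\setminus\{000,111\}$. The two bracketed members of $\mathcal C$ are disjoint from this union and from each other. All the bracketed sets in Definition 3 have $g\ne0$, so they miss every $C_r$. By Lemma 2(1), it remains to show that the $C_r$ are pairwise disjoint.

A point of $C_r$ satisfies $x_j<x_{j+1}$ for $j\notin\{r-1,r,r+1\}$. It cannot satisfy this for all $j$. So if $\xi$ lies in two different cells, we may call them $C_r$ and $C_{r'}$ with $r'\in\{r+1,r+2\}$. The running window $w_{r'}(\xi)$ then contains $x_{r+4},\dots,x_{r+12}$. Hence $x_r=\operatorname{next}(w_r(\xi))$ and $w_r(\xi)'$ is not accepting. This contradicts $\xi\in C_r$. ∎

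If $M$ halts, let $r_*$ be the last $r\ge0$ for which $(s_{r+2},\dots,s_{r+11})$ is running. For $r\in\mathbb N$, put
$$\Pi_r=\{\xi : g=0,\ w_r(\xi)\in\mathbb Q_{>0}(s_{r+2},\dots,s_{r+11})\}.$$
This is a cylinder in both directions $x_r$ and $x_{r+1}$.

**Theorem 5 (Provability).** *If $M$ accepts, then $e_M=f_M$ is provable.*

*Proof.* Call a cylinder $S$ *absorbed* if $T(S)\le f_M$ is provable. By Lemma 2, this does not depend on the direction used, and an $i$-cylinder covered by two absorbed $i$-cylinders is absorbed.

We have $\Pi_{r_*}\subseteq C_{r_*}$. For $r<r_*$ we have $\Pi_r\subseteq C_r\cup\Pi_{r+1}$, and these three sets are $x_{r+1}$-cylinders. By downward induction, $\Pi_0$ is absorbed. The following sets are then absorbed in turn.

| Set | Covered by | Direction |
|---|---|---|
| $[01{\bullet}{\bullet}]$ | $[01{\bullet}0]\cup[01{\bullet}1]$ | $g_3$ |
| $[0{\bullet}0{\bullet}]$ | $[01{\bullet}{\bullet}]\cup\Pi_0$ | $x_0$ |
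| $[{\bullet}{\bullet}00]$ | $[0{\bullet}0{\bullet}]\cup[1{\bullet}00]$ | $g_2$ |
| $[{\bullet}0{\bullet}0]$ | $[{\bullet}{\bullet}00]\cup[{\bullet}010]$ | $g_1$ |
| $[0{\bullet}{\bullet}0]$ | $[{\bullet}0{\bullet}0]\cup[01{\bullet}0]$ | $g_3$ |

Each member of $\mathcal E$ lies in one of the last three sets and shares a direction with it. So $e_M\le f_M$ is provable. Exchanging $g_1$ and $g_2$ preserves $\mathcal C$ and exchanges $\mathcal E$ with $\mathcal F$, which gives the converse. ∎

The other half of the reduction is proved in Section 5.

**Theorem 6 (Unprovability).** *If $M$ rejects, then $e_M\le f_M$ is not provable.*

**Theorem 7 (Undecidability).** *The valid equations between unambiguous simple terms over $\Sigma_{14}$ form a decidable set. The provable ones form a $\Sigma^0_1$-complete subset of it.*

*Proof.* The first claim follows from (F1). Provability is recursively enumerable, and $e_M,f_M$ are computable from $M$. By Theorems 5 and 6 and (F3), the set of $M$ for which $e_M=f_M$ is provable is $\Sigma_1^0$-complete. By Lemma 4, all these equations belong to the stated class. ∎

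## 4 Constructing Models

### 4.1 Compatible preorders

Fix $k$. A subset of $V\times V$ is *rectangular* if it is a finite union of products of two linear sets. For semilinear $X,Y\subseteq V$ and rectangular $W$, put
$$XWY=\{(xu,vy):x\in X,\ (u,v)\in W,\ y\in Y\}.$$
Let $\mathfrak A$ consist of the pairs $(X,W)$ with $X$ semilinear and $W$ rectangular. Addition is componentwise union, and
$$(X,W)(X',W')=(XX',\,XW'\cup WX'),\qquad (X,W)^*=(X^*,\,X^*WX^*).$$
This is an algebra of languages in which nothing commutes with $c$ and words with two $c$'s are discarded. It is therefore a $*$-continuous Kleene algebra.

We interpret $c$ as $(\emptyset,\{(1,1)\})$ and any other letter $x$ as $(\{x\},\emptyset)$. We write $W(e)$ for the second component of the value of $e$. The map $(X,W)\mapsto(X,\pi W)$ is a homomorphism onto a $*$-continuous algebra $\mathfrak L$ of sets of strings with at most one $c$. Our models lie between $\mathfrak A$ and $\mathfrak L$.

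**Definition 8.** A preorder $\sqsubseteq$ on rectangular sets is *compatible* if:

1. $W\subseteq W'$ implies $W\sqsubseteq W'$, which in turn implies $\pi W\subseteq\pi W'$;
2. $W_1\sqsubseteq W$ and $W_2\sqsubseteq W$ imply $W_1\cup W_2\sqsubseteq W$;
3. $W\sqsubseteq W'$ implies $XWY\sqsubseteq XW'Y$;
4. $\{(b_j,1)\}\sqsubseteq\{(1,b_j)\}\sqsubseteq\{(b_j,1)\}$ for each $j$.

Write $(X,W)\approx(X',W')$ if $X=X'$ and $W\sqsubseteq W'\sqsubseteq W$.

**Lemma 9.** *For a compatible preorder, $\approx$ is a congruence, and the letters satisfy the commutativity conditions in $\mathfrak A/{\approx}$. If $e\le f$ holds there, then $W(e)\sqsubseteq W(f)$. The quotient is a Kleene algebra provided that, for every single word $x\in V$,*
$$xW\sqsubseteq W\Rightarrow x^*W\sqsubseteq W,\qquad Wx\sqsubseteq W\Rightarrow Wx^*\sqsubseteq W. \tag{2}$$

### 4.2 Webs

The language model tests whether a set contains a point. We will instead test whether it contains one ray from a finite configuration. "Almost all" means all but finitely many.

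**Definition 10.** A *step* is a nonzero vector $(m_1,m_2,y)\in\mathbb N^{k+2}$ with $m_1=0$ or $m_2=0$. A *web* is a finite set $\Gamma$ of *rays* $(o,p)$, where $o\in\mathbb Z^{k+2}$ and $p$ is a step.

For a finite set $D$ of steps, $\Gamma$ is a *$D$-web* if each of its rays meets a ray with any prescribed step in $D$. That is, for all $(o,p)\in\Gamma$ and $p'\in D$, there are $(o',p')\in\Gamma$ and $i,i'\in\mathbb N$ with
$$o+ip=o'+i'p'. \tag{3}$$
We fix one such meeting for each $(o,p)$ and $p'$, and let $H_\Gamma$ bound all the numbers $i,i'$ used.

The web *hits $W$ at $z\in\mathbb Z^{k+2}$* if there are $(o,p)\in\Gamma$ and $\omega,\nu\in V\times V$ with
$$\pi\omega=z+o,\qquad\pi\nu=p,\qquad\omega+\mathbb N\nu\subseteq W .$$

Far from the origin, a web that hits a union hits one of its parts.

**Lemma 11 (Splitting).** *Let $W=G_1\cup\dots\cup G_m$, where each $G_j=\beta_j+\mathbb NP_j$ is a product of two linear sets. There is a finite set $D$ of steps with the following property. For every $D$-web and almost all $z$, if the web hits $W$ at $z$, then it does so with $\omega\in G_j$ and $\nu\in\mathbb NP_j$ for some $j$.*

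Write $W\preceq W'$ if there is a finite $D$ such that, for every $D$-web and almost all $z$, a hit on $W$ at $z$ implies a hit on $W'$ at $z$. The exceptional set may depend on the web, and $D$ may always be enlarged. Define
$$W\sqsubseteq W'\iff \pi W\subseteq\pi W'\ \text{ and }\ XWY\preceq XW'Y\text{ for all semilinear }X,Y .$$

**Theorem 12.** *This preorder is compatible, and its quotient is a Kleene algebra.*

*Proof.* Transitivity follows by taking the union of two sets $D$. Conditions 1 and 3 of Definition 8 are immediate, and condition 2 follows from Lemma 11. Condition 4 holds because moving one $b_j$ across $c$ is a translation that does not change images under $\pi$.

By symmetry, it suffices to prove the first implication of (2), for $x\ne1$. Assume $xW\sqsubseteq W$, fix $X,Y$, and put $G=XWY$. Then $xG\preceq G$ and $\pi(xG)\subseteq\pi G$. We must show $x^*G\preceq G$.

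Write $G=\bigcup_jG_j$ as in Lemma 11, and put $\hat x=(x,1)$ and $\bar x=\pi\hat x$. Choose a positive integer $\mu$ that is a common modulus for descriptions of the sets $\pi G_j$ as in (F1). Require also that $\mu\bar x\in\mathbb N\pi P_j$ whenever $\bar x$ lies in the cone generated by $\pi P_j$. Let $D$ contain:

- a set witnessing $xG\preceq G$;
- the set given by Lemma 11 for $x^*G=\bigcup_j(G_j+\mathbb N\hat x)$;
- the steps $\pi q$ for all $q\in\bigcup_jP_j$, and the step $\mu\bar x$.

Fix a $D$-web $\Gamma$. Choose $B$ larger than the norm of every exceptional point for $xG\preceq G$. Take it also larger than the norm of every vector $\pi(\beta_j+\sum_q\lambda_qq)-o$ with $(o,p)\in\Gamma$ and $0\le\lambda_q<H_\Gamma$ for all $q\in P_j$. Suppose that $\Gamma$ hits $x^*G$ at $z$.

*Case 1: $z$ is at distance more than $B$ from $\mathbb N\bar x$.* For almost all such $z$, Lemma 11 gives a hit by a ray $(o,p)$ with
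$$\omega=\beta_j+\sum_{q\in P_j}\lambda_qq+n\hat x,\qquad \nu\in\mathbb N(P_j\cup\{\hat x\}).$$
By the choice of $B$, some $\lambda_q$ is at least $H_\Gamma$. Apply (3) with $p'=\pi q$. The vector $\omega'=\omega+i\nu-i'q$ has image $z+o'$ and belongs to $G_j+n'\hat x$ for some $n'\in\mathbb N$. Since $\omega'-n'\hat x+\mathbb Nq\subseteq G$, the web hits $G$ at $z-n'\bar x$.

A hit on $G$ at $z'-\bar x$ is a hit on $xG$ at $z'$. It therefore gives a hit on $G$ at $z'$, unless $z'$ is exceptional. No point $z-t\bar x$ with $t\in\mathbb N$ is exceptional. Repeating this step $n'$ times gives a hit on $G$ at $z$.

*Case 2: $z=z_0+n\bar x$, with $z_0$ of norm at most $B$.* The translated ray that hits $x^*G$ lies in $\pi(x^*G)=\pi G$. By (3) it meets a progression $z+o'+\mathbb N\mu\bar x$, where $(o',\mu\bar x)\in\Gamma$, at a point of some $\pi G_j$.

There are finitely many lines $z_0+o'+\mathbb Z\bar x$. On each of them, membership in $\pi G_j$ is eventually periodic with period $\mu$. So for large $n$ the whole progression lies in $\pi G_j$. Then $\bar x$ is in the cone of $\pi P_j$, and $\mu\bar x=\pi\nu'$ for some $\nu'\in\mathbb NP_j$. Any $\omega'\in G_j$ with image $z+o'$ now gives a hit on $G$ at $z$. ∎

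## 5 Proving Unprovability

### 5.1 Escaping points

We turn Theorem 12 into a geometric test. Let $L,R\in V$ both contain $a$, and put $\zeta=\pi(L,R)$. Let $\rho:\mathbb Q^{k+2}\to\mathbb Q^{k+1}$ be linear with kernel $\mathbb Q\zeta$. Let $\mathcal S$ be a finite family of subsets of $\mathbb Q^{k+1}$, each invariant under positive scaling.

**Definition 13.** A nonzero vector $d$ is *blocked* at $\xi$ if the line $\xi+\mathbb Qd$ lies in a single member of $\mathcal S$. Otherwise it is *free* at $\xi$.

The *escaping* points are defined inductively. A point $\xi$ escapes if, for every free $d$ and every blocked $d'$ at $\xi$, the plane $\xi+\mathbb Qd+\mathbb Qd'$ contains an escaping point at which $d'$ is free.

A point outside $\bigcup\mathcal S$ is *uncovered*. All directions are free there, so it escapes.

**Theorem 14.** *Let $f=f_1+\dots+f_m$, where each $\rho\pi W(f_j)$ lies in a member of $\mathcal S$. Let $U\in V$. Suppose that $\rho\pi(U,1)$ escapes and that $\rho\pi(L,1)$ is free there. Then $U^+L^*cR^*\le f$ is not provable.*

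*Proof.* Suppose it is provable. By Theorem 12, $W(U^+L^*cR^*)\preceq W(f)$. Choose a witnessing set $D$. Enlarge it to contain $\pi(L,1)$ and the set given by Lemma 11 for a decomposition of $W(f)$ that refines the $W(f_j)$. No step is a multiple of $\zeta$, so $\rho p\ne0$ for $p\in D$.

We build a set $E\subseteq\mathbb Q^{k+2}$, starting from $\pi(U,1)$. Suppose $t\in E$ and $p,p'\in D$, with $\rho p$ free and $\rho p'$ blocked at $\rho t$. We add a point $t'\in t+\mathbb Qp+\mathbb Qp'$ such that $\rho t'$ escapes at an earlier stage of Definition 13 and $\rho p'$ is free there. This process forms a well-founded, finitely branching tree, so $E$ is finite.

Consider the pairs $(t,p)\in E\times D$ with $\rho p$ free at $\rho t$. Each has two properties.

- For every $p'\in D$, there is such a pair $(t',p')$ with $t+\alpha p=t'+\alpha'p'$ for some rationals $\alpha,\alpha'$. (Take $t'=t$ if $\rho p'$ is free.)
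- For every $S\in\mathcal S$, there is a rational $\alpha$ with $\rho(t+\alpha p)\notin S$.

Fix these finitely many rationals. Let $K\ge1$ be a common denominator for them and for the coordinates of the points of $E$. Let $H\in\mathbb N$ bound all $K|\alpha|$ and $K|\alpha'|$. By the first property, the rays $(Kt-Hp,\,p)$ form a $D$-web.

For $n\ge H$, this web hits $W(U^+L^*cR^*)$ at $n\zeta$, with $\omega=(U^KL^{n-H},R^n)$ and $\nu=(L,1)$. For large $n$ it therefore hits $W(f)$ at $n\zeta$, and hence some $W(f_j)$. So $\rho$ maps one of its rays into a single member of $\mathcal S$. This contradicts the second property and invariance under scaling. ∎

### 5.2 Three letters

**Theorem 15.** *Inequality (1) is valid but not provable over $\Sigma_1$, and hence over every non-transitive commutable set.*

*Proof.* Take $U=1$, $L=R=ab$ and $\rho(m_1,m_2,y)=(y-2m_1,\,y-2m_2)$. The two summands on the right denote exactly the strings with one $c$ whose images lie in $\{\xi_1\le0\}$ and $\{\xi_2\le0\}$, respectively. The strings on the left satisfy $\xi_1+\xi_2=0$, so (1) is valid.

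Let $\mathcal S$ consist of these two half-planes. The vector $\rho\pi(L,1)=(-1,1)$ is free at the origin. A free and a blocked direction span $\mathbb Q^2$, which contains the uncovered point $(1,1)$. So the origin escapes, and Theorem 14 applies. ∎

This example identifies a missing induction principle that does not mention commutativity.

**Corollary 16.** *The rule*
$$p^*+q^*+pyq\le y\ \Rightarrow\ p^*q^*\le y$$
*holds in every $*$-continuous Kleene algebra, but not in every Kleene algebra.*

*Proof.* The premise gives $p^mq^n\le y$ by induction on $\min(m,n)$, which proves the first claim.

Let $r=ab$ and let $f$ be the right side of (1). The inequalities $r^*c\le f$ and $cr^*\le f$ are provable. So is $rfr\le f$, by moving one $b$ across $c$ in each summand. Take a Kleene algebra refuting (1). Its $2\times2$ matrices form a Kleene algebra [10], in which we set
$$p=\begin{pmatrix}r&0\\0&0\end{pmatrix},\qquad q=\begin{pmatrix}0&c\\0&r\end{pmatrix},\qquad y=\begin{pmatrix}r^*&f\\0&r^*\end{pmatrix}.$$
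The three inequalities give the premise. But the upper right entry of $p^*q^*$ is $r^*cr^*$, which is not below $f$. ∎

### 5.3 The rejecting case

Return to Section 3, and assume that $M$ rejects. Let $\mathcal S$ consist of $C_0,\dots,C_{11}$ and the four *pattern sets*
$$[1{\bullet}00],\qquad[{\bullet}010],\qquad[01{\bullet}{\bullet}],\qquad[10{\bullet}1].$$
Each cylinder in $f_M$ lies in a member of $\mathcal S$. Every point of a pattern set has $g\neq0$ and $(x_1,\dots,x_{11})\in\mathbb Q_{>0}\sigma$.

**Lemma 17.** *Let $0\le r\le r_*$, and let $\xi\in\Pi_r$ have $x_r\le0$. Then the only blocked direction at $\xi$ is the $x_{r+1}$-direction, and $\xi$ escapes.*

*Proof.* The point $\xi$ lies in $C_r$ and in no other member of $\mathcal S$. A line through $\xi$ inside $C_r$ keeps $g=0$. It keeps $w_r$ constant, because those coordinates must stay positive. Since the run never accepts, $x_r$ must avoid $\operatorname{next}(w_r(\xi))$, so it is constant too. This proves the first claim.

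For the second, use downward induction on $r$. Let $d'$ be the $x_{r+1}$-direction and let $d$ be free. Without changing the plane, we may assume that the $x_{r+1}$-coordinate of $d$ is zero. Obtain $\xi(t)$ from $\xi$ by setting $x_{r+1}=-1$ and adding $td$. These points lie in the plane, and the only sets $C_j$ that could contain them are $C_r$ and $C_{r+1}$. Take the first applicable case.

1. *$d$ changes one of $x_{r+3},\dots,x_{r+11}$.* Choose $t$ to make that coordinate negative. This excludes $C_r$ and $C_{r+1}$. Two negative $x$-coordinates also exclude the pattern sets, so $\xi(t)$ is uncovered.

2. *$d$ changes $g$.* At $t=0$, the tuple $(x_1,\dots,x_{11})$ has both a positive entry and a nonpositive one. It is therefore outside the closed ray through $\sigma$. For small $t\ne0$ this remains true and $g\ne0$, so $\xi(t)$ is uncovered.

3. *$d$ changes $x_{r+2}$.* Choose $t$ with $x_{r+2}<0$ and $x_r\ne\operatorname{next}(w_r(\xi))$. Neither $w_r$ nor $w_{r+1}$ is then a window, and $g=0$. So $\xi(t)$ is uncovered.

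4. *$d$ changes only $x_r$.* Choose $t$ with $x_r=\operatorname{next}(w_r(\xi))$. Then $\xi(t)\in\Pi_{r+1}\setminus C_r$ and $x_{r+1}<0$. If $r<r_*$, the induction hypothesis shows that $\xi(t)$ escapes and that $d'$ is free there. If $r=r_*$, then $w_{r+1}$ is rejecting, and $\xi(t)$ is uncovered. ∎

*Proof of Theorem 6.* Let $\gamma_0$ have $(x_1,\dots,x_{11})=\sigma$ and all other coordinates zero. By Lemma 17 it escapes, and only the $x_1$-direction is blocked there.

Obtain $\gamma$ from $\gamma_0$ by setting $g_2=1$. The only member of $\mathcal S$ containing $\gamma$ is $[01{\bullet}{\bullet}]$. So the blocked directions at $\gamma$ are those that change only $g_3$ and $x_0$. Let $d'$ be such a direction and let $d$ be free. Again take the first applicable case.

1. *$d$ changes one of $x_1,\dots,x_{11}$.* Some point of $\gamma+\mathbb Qd$ has that coordinate negative and $g_2\ne0$. It is uncovered.

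2. *$d$ changes $g_1$.* Some point of the plane has $g_1\ne0$, $g_2\ne0$ and $(g_3,x_0)\ne(0,0)$. It is uncovered.

3. *$d$ changes $g_2$.* The plane contains a line of direction $d'$ inside $[00{\bullet}{\bullet}]$. If this line meets $[0011]$, it contains an uncovered point. Otherwise it is the $g_3$-axis or the $x_0$-axis through $\gamma_0$, and $d'$ is free at $\gamma_0$.

Thus $\gamma$ escapes. It has nonnegative integer coordinates, so $\gamma=\rho\pi(U,1)$ for $U=\prod_jL_j^{\gamma_j}$. Let $L,R$ be the words of coordinate $g_1$, whose direction is free at $\gamma$. By Theorem 14, $U^+L^*cR^*\le f_M$ is unprovable.

On the other hand, $U^+L^*cR^*\le T([{\bullet}100])\le e_M$ is provable by (F2). Hence $e_M\le f_M$ is unprovable. ∎

## 6 Ruling Out Finite Axiomatizations

One might try to repair the theory by adding rules such as that of Corollary 16. No finite list of rules suffices. A *Horn sentence* is a universally quantified implication from finitely many equations to an equation.

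**Theorem 18 (No finite axiomatization).** *Let $\mathrm{Ax}$ be a finite set of Horn sentences true in all $*$-continuous Kleene algebras. Some valid inequality between simple terms over $\Sigma_1$ does not follow from $\mathrm{Ax}$ and the commutativity conditions. The same inequality works over every non-transitive commutable set.*

For transitive relations, the Kleene algebra axioms are complete [17]. So the hypothesis on the commuting relation is exact.

### 6.1 Covering a line by many strips

Fix $N\ge3$ and write $\langle j\rangle=ab^{N+j}$ for $|j|\le N$. Our inequality is $e_N\le f_N$, where
$$e_N=\langle0\rangle^*c\,\langle0\rangle^*,\qquad
f_N=\sum_{i=0}^{N-1}\langle\pm i\rangle^*\langle\pm(i+1)\rangle^*\,c\,\langle\pm(i-N)\rangle^*\langle\pm(i+1-N)\rangle^* .$$
The sign is $+$ for even $i$ and $-$ for odd $i$.

For a vector $(m_1,m_2,y)$ with $m=m_1+m_2>0$, put $h=y-Nm$. Its *position* is
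$$(P,Q)=\Big(\frac{Nm_2+h}{m},\ \frac{Nm_2-h}{m}\Big).$$
The position of a sum is the average of the positions of its terms, weighted by $m$.

In the $i$-th summand of $f_N$, the quantity $\pm h$ takes all integer values between $im-Nm_2$ and $(i+1)m-Nm_2$. Apart from $c$, this summand therefore denotes the strings with $P\in[i,i+1]$ if $i$ is even, and those with $Q\in[i,i+1]$ if $i$ is odd. The strings of $e_N$ other than $c$ have $P=Q\in[0,N]$. Hence $e_N\le f_N$ is valid.

The positions of the strings of $f_N$ avoid the open *holes*
$$(2j+1,2j+2)\times(2j',2j'+1)\qquad(j,j'\in\mathbb Z).$$

A *grid* is a set $\omega+\mathbb N(u,1)+\mathbb N(1,v)\subseteq V\times V$, where $u$ and $v$ both contain $a$. Its *chord* is the segment joining the positions of $\pi(u,1)$ and $\pi(1,v)$. It runs from $P+Q=0$ to $P+Q=2N$. The grid is *diagonal* if its chord lies on $P=Q$, that is, if $u$ and $v$ are powers of $\langle0\rangle$.

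Call a rectangular set $W$ *small* if $\pi W\subseteq l(f_N)$ and $W$ contains no diagonal grid. Membership in a semilinear set is eventually periodic along any ray. Applying this to both coordinates gives the following fact.

> **(G)** For rectangular $W$, every diagonal grid has a diagonal subgrid that is contained in $W$ or disjoint from $W$.

In particular, finite unions of small sets are small. It follows that
$$W\sqsubseteq W'\iff\pi W\subseteq\pi W'\ \text{ and, for all }X,Y,\ \ XW'Y\text{ small}\Rightarrow XWY\text{ small}$$
is a compatible preorder. Let $\mathfrak A_N$ be its quotient.

The $i$-th summand of $f_N$ could contain a diagonal grid only if both $i=0$ and $i=N-1$. So $W(f_N)$ is small, while $W(e_N)$ is not. Thus $e_N\le f_N$ fails in $\mathfrak A_N$. It remains to show that $\mathfrak A_N$ satisfies $\mathrm{Ax}$ when $N$ is large.

### 6.2 A gap in factorization lengths

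For $1\le i\le N-2$, let $\square_i=[i,i+1]^2$. A rectangular set $W$ *serves* $i$ if it contains a grid whose chord meets $\square_i$. It is *mobile* if $\theta+W$ is small for infinitely many $\theta\in V\times V$.

**Lemma 19.** *A mobile set serves at most 33 indices.*

*Proof.* First consider a segment that avoids the holes and has $|\Delta P|,|\Delta Q|\ge3$. We claim that $|\Delta P|=|\Delta Q|$. Otherwise, say, $|\Delta Q|>|\Delta P|$. While $P$ crosses a whole interval $(2j+1,2j+2)$, the coordinate $Q$ crosses an open interval of length greater than one. So the segment meets a hole. The other case is symmetric.

Let $W$ be mobile and nonempty. The strings of $f_N$ satisfy $y\le2Nm$. Hence there is a sequence of translations $\theta$, with $\theta+W$ small, whose number of $a$'s tends to infinity and whose positions converge to a point $(\hat P,\hat Q)$.

Take a grid in $W$. Every point between $(\hat P,\hat Q)$ and a point of its chord is a limit of positions of strings in the sets $\pi(\theta+W)$. All these points therefore avoid the holes.

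Suppose the chord meets $\square_i$, where $i$ is at distance more than 5 from each of $\hat P$, $\hat Q$ and $(\hat P+\hat Q)/2$. Take any point of the chord in $(i-1,i+2)^2$. The segment from it to $(\hat P,\hat Q)$ has $|\Delta P|,|\Delta Q|>3$ and $\Delta P+\Delta Q\ne0$. By the claim, $\Delta P=\Delta Q$. So $P-Q$ is constant on part of the chord, and hence on all of it. Its value $d$ lies in $[-1,1]$, because the chord meets $\square_i$.

If $d>0$, the chord meets a hole at $P+Q=2$. If $d<0$, it meets one at $P+Q=4$. If $d=0$, the grid is diagonal, and no translate of $W$ is small. All three cases are impossible. So every index served is within distance 5 of one of three fixed numbers. ∎

Let $\Lambda$ be a set of at most $s$ symbols, each with a value in $\mathfrak A$. A *monomial* is a word over $\Lambda$, and its value is the product of the values of its symbols. It is *small* if the second component of its value is small.

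A *$j$-factorization* of a string along a monomial $y_1\cdots y_n$ writes that string as $w_1\cdots w_n$, with exactly $j$ nonempty factors. Each $w_t$ must belong to the image in $\mathfrak L$ of the value of $y_t$.

**Lemma 20 (Gap).** *Suppose $N>33(s+1)^7+2$. There are $i$ and $B\ge4$ such that only finitely many strings with position in $\square_i$ have a $B$-factorization along a small monomial.*

*Proof.* Let $\mathcal W$ be the family of sets $X_1X_2X_3\,W\,X_4X_5X_6$. Here $W$ is the second component of the value of a symbol, and each $X_j$ is a first component or $\{1\}$. Then $|\mathcal W|\le(s+1)^7$.

Suppose that the conclusion fails, and fix $i$ and $B\ge4$. Deleting symbols with empty factors can only decrease the value of a monomial. So we may assume that the small monomials involved have length $B$. By the pigeonhole principle, infinitely many of the strings use the same monomial, the same place for $c$, and the same linear component in each factor.

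The real vectors with position in $\square_i$, together with zero, form a closed rational polyhedral cone. By taking a limit direction of our strings, we see that this cone meets the cone generated by the images of the chosen periods in a nonzero vector. It then does so in a nonzero rational vector. By Carathéodory's theorem, that vector is a nonnegative combination of the images of at most three periods.

Clear denominators, and collect the left and right periods into words $u$ and $v$. Both contain $a$, since $0<P+Q<2N$ on $\square_i$. Keep the factor containing $c$ and the at most three factors supplying these periods. Their product is a member $W_0$ of $\mathcal W$ that serves $i$.

Each of the other factors, of which there are at least $B-4$, contains a nonempty word. These words give a translation $\theta$, of length at least $B-4$, such that $\theta+W_0$ is small.

For fixed $i$, the same $W_0$ occurs for infinitely many $B$, so it is mobile. Thus all $N-2$ indices are served by mobile members of $\mathcal W$. This contradicts Lemma 19. ∎

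### 6.3 Verifying the axioms

*Proof of Theorem 18.* Choose $s$ so that every sentence of $\mathrm{Ax}$ has at most $s-2$ subterms, and choose $N$ as in Lemma 20. Suppose that one of these sentences fails in $\mathfrak A_N$. We will refute it in a $*$-continuous algebra.

Lift the failing assignment to $\mathfrak A$, and let $t=t'$ be the conclusion. The premises hold in $\mathfrak L$, and hence so does $t=t'$. The failure in $\mathfrak A_N$ must therefore concern smallness. After possibly exchanging $t$ and $t'$, there are $X,Y$ such that $XW(t')Y$ is small and $XW(t)Y$ is not.

Let $\Lambda$ contain a symbol $\underline y$ for each subterm $y$, with the value of $y$. Add symbols $\underline X$ and $\underline Y$ with values $(X,\emptyset)$ and $(Y,\emptyset)$. Take $i$ and $B$ from Lemma 20. Call a string *remote* if its position lies in $\square_i$ and it is not one of the finitely many exceptions.

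Let $Z$ be the set of monomials that are not small, or along which some remote string has a $j$-factorization with $j>B$. Since $B\ge4$,
$$\underline X\,\underline t\,\underline Y\in Z,\qquad \underline X\,\underline{t'}\,\underline Y\notin Z. \tag{4}$$
For sets $A,A'$ of monomials, write $A\sim A'$ if
$$uAv\cap Z\ne\emptyset\iff uA'v\cap Z\ne\emptyset\qquad\text{for all monomials }u,v .$$
This equivalence respects concatenation and arbitrary unions. So the quotient of the powerset of $\Lambda^*$ by $\sim$ is a $*$-continuous Kleene algebra. Assign the class of $\{\underline x\}$ to each variable $x$. We claim that every subterm $y$ evaluates to the class of $\{\underline y\}$.

*Constants and sums.* The cases $0$ and $1$ are immediate. For a sum, a union is small exactly when both parts are small, and a factor belongs to a union exactly when it belongs to one part.

*Products.* The monomials $u\,\underline{yy'}\,v$ and $u\,\underline y\,\underline{y'}\,v$ have the same value, so we may assume that both are small. Splitting a factor does not decrease the number of nonempty factors. Merging two factors decreases it by at most one. For a remote string this number never equals $B$, so it stays above $B$ in both directions.

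*Stars.* We must show that $u\,\underline{y^*}\,v\in Z$ exactly when some $u\,\underline y^n\,v\in Z$.

Suppose first that $u\,\underline{y^*}\,v$ is small. Then so are all the monomials $u\,\underline y^n\,v$ and $u\,\underline y^n\,\underline{y^*}\,v$. In one direction, split the factor belonging to $y^*$. In the other, insert an empty factor for $y^*$ and merge the $n$ preceding factors into it one at a time. As before, the count cannot cross $B$.

Suppose next that $u\,\underline{y^*}\,v$ is not small, so that it belongs to $Z$. If some $u\,\underline y^n\,v$ is not small, we are done. Otherwise all their images lie in $l(f_N)$, so the value of $u\,\underline{y^*}\,v$ must contain a diagonal grid. By (G), a diagonal subgrid is disjoint from the values of $u\,\underline y^n\,v$ for all $n\le B$.

This subgrid gives infinitely many strings with position in $\square_i$, so one of its elements gives a remote string. Take the least $n$ for which that element lies in the value of $u\,\underline y^n\,v$. Then $n>B$, and by minimality all $n$ factors from $y$ are nonempty. Hence $u\,\underline y^n\,v\in Z$. This proves the claim.

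Finally, let $y=y'$ be a premise. It holds in $\mathfrak A_N$, so replacing $\underline y$ by $\underline{y'}$ changes neither smallness nor factorizations. Thus all premises hold in the new algebra. By (4), the conclusion fails there, contrary to the assumption on $\mathrm{Ax}$.

Therefore $\mathfrak A_N$ satisfies $\mathrm{Ax}$ and the commutativity conditions, and it refutes $e_N\le f_N$. ∎

## 7 Conclusion and Related Work

Commutative Kleene algebra is complete and decidable [15, 4]. We have shown that one occurrence of one non-commuting letter destroys both properties, although the languages remain semilinear. Completeness cannot be restored by finitely many Horn axioms sound for $*$-continuous algebras.

The closest results are those of Kuznetsov [14], Azevedo de Amorim, Zhang and Gaboardi [3], and Xu et al. [17]. They prove undecidability on classes where validity is also undecidable. Theorem 7 shows that the axioms are a separate source of undecidability. Its instances are both semilinear and unambiguous. Unambiguity is the other classical route to decidable equivalence under commutativity, through the theorem of Harju and Karhumäki on multitape automata [8]. The earlier results remain stronger in other respects: [3] covers theories without induction, and [17] needs only three letters, while Theorem 7 uses sixteen.

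Kozen [11], using a construction of Cohen, showed that the Horn theory of $*$-continuous Kleene algebras has no finite axiomatization. That argument relies on undecidability and gives no information about a decidable class of terms. Theorem 18 is closer to Redko's theorem that regular expressions have no finite equational basis [16], but it also excludes conditional axioms. The quotient used in its final step is the usual syntactic congruence, as in phase semantics [7].

Kozen [9] constructed a Kleene algebra that is not $*$-continuous. Kuznetsov [13] gave an explicit formula separating induction from $*$-continuity in the richer signature with divisions. We know of no earlier short separating equation for Kleene algebra with commutativity conditions. Our webs are motivated by the idea that observations can agree locally without coming from a global assignment, familiar from work on contextuality [1]. We use no result from that theory.

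Two questions remain open. Is provability decidable for simple terms over $\Sigma_1$? Does Theorem 18 persist for axioms that are required to hold only in algebras of binary relations?

## A Detailed Proofs

**Proof of Lemma 2.** (1) Choose $J$, a summand and exponents in $t(S_J)$, and exponents for the factors $R_j^+$. These choices correspond bijectively to the integer points of $S$ with $\xi_i=0$. Exponents $n_1,n_2$ for $L_i,R_i$ correspond bijectively to the pair $\xi_i=n_1-n_2$, $n=\min(n_1,n_2)$. The resulting string is the displayed vector. It determines $\xi$ through $\rho$, and then it determines $n$.

(2) For each $J$ we have $S_J\subseteq S'_J\cup S''_J$. Apply (F2).

(3) For $J$ containing neither $i$ nor $j$, let $S^0_J$ be the part of $S_J$ whose $j$-th coordinate is zero. Then $S_J=S^0_J+\mathbb N\varepsilon_j$ and $S_{J\cup\{j\}}=S_J^0$. By (F2), we can prove
$$T_i(S)=\sum_{J\not\ni i,j}t(S^0_J)\;F\prod_{r\in J}R_r^+,\qquad\text{where } F=L_i^*(L_j^*c+cR_j^+)R_i^* .$$
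The sets $S_J^0$ are symmetric in $i$ and $j$. So it suffices to prove $F=L_i^*L_j^*\,c\,R_j^*R_i^*$.

The inequality $\le$ is clear. For the converse, note that $L_i^*cR_j^*R_i^*\le F$. Since $L_jcR_j=L_icR_i$,
$$L_j\cdot L_i^*cR_j^+R_i^*=L_i^+\,c\,R_j^*R_i^+\le F .$$
Hence $L_jF\le F$. Induction gives $L_j^*F\le F$, and the converse follows. ∎

**Proof of Lemma 9.** Conditions 1–3 of Definition 8 and the formulas for the operations show that $\approx$ is a congruence. In the quotient, $(X,W)\le(X',W')$ means $X\subseteq X'$ and $W\sqsubseteq W'$. Condition 4 gives $b_jc=cb_j$. The other commutations and all equational axioms are inherited from $\mathfrak A$.

Assume (2), and suppose $XW\sqsubseteq W$. Write $X=\bigcup_jx_jP_j^*$, with words $x_j$ and finite sets $P_j$. Then $x_jW\sqsubseteq W$, so $x_j^*W\sqsubseteq W$. Since
$$X^*=\prod_j(x_jP_j^*)^*\subseteq\prod_jx_j^*(\{1\}\cup X),$$
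we obtain $X^*W\sqsubseteq W$.

Now suppose $(X,W)(X',W')\le(X',W')$ in the quotient. Then $X^*X'=X'$, $X^*W'\sqsubseteq W'$ and $WX'\sqsubseteq W'$. Therefore
$$(X,W)^*(X',W')=(X',\ X^*W'\cup X^*WX')\le(X',W').$$
The other induction rule is symmetric. ∎

Lemma 11 rests on a local periodicity property of semilinear sets.

**Lemma 21.** *Let $A_1,\dots,A_m\subseteq\mathbb N^d$ be semilinear. There is a finite set $E\subseteq\mathbb N^d\setminus\{0\}$ with the following property. For every radius $H$ and almost every $\alpha\in\mathbb N^d$, some $q\in E$ satisfies*
$$\alpha'\in A_j\iff\alpha'+nq\in A_j$$
*for all $j$, all $n\in\mathbb N$, and all $\alpha'\in\mathbb Z^d$ within distance $H$ of $\alpha$.*

*Proof.* Describe the $A_j$, as subsets of $\mathbb Z^d$, by congruences with a common modulus and by comparisons of integer linear forms with constants. Include the coordinates among the forms. For each sign pattern of the forms that is realized in $\mathbb N^d\setminus\{0\}$, put into $E$ one realizing vector divisible by the modulus.

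Suppose that infinitely many $\alpha$ fail for some $H$. Pass to a sequence of distinct failures on which each form is constant or tends to $+\infty$ or $-\infty$. The difference between a late term and the first term lies in $\mathbb N^d\setminus\{0\}$. The constant forms vanish on it, and every other form has the sign of its limit. Let $q\in E$ have this sign pattern.

Near a sufficiently late term, adding $nq$ changes no congruence and no constant form. Every other form is already beyond all its thresholds, and it moves farther away. So that term is not a failure, a contradiction. ∎

**Proof of Lemma 11.** Write $G_j=A_j\times A_j'$. Apply Lemma 21 to the sets $A_j$ and to the sets $A'_j$, obtaining $E$ and $E'$. Replacing their vectors by positive multiples preserves the conclusion of that lemma. We may therefore assume that a vector of $E$ lying in the cone of the periods of some $A_j$ lies in the monoid they generate. Do the same for $E'$. Let $D$ consist of the steps $\pi(q,1)$ for $q\in E$ and $\pi(1,q)$ for $q\in E'$.

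Fix a $D$-web $\Gamma$, and suppose that $(o,p)$, $\omega=(\alpha,\alpha')$ and $\nu$ give a hit at $z$. Since $\pi\nu=p$, the vector $\nu$ is bounded in terms of $\Gamma$. Choose a radius $H$ exceeding $H_\Gamma(|\nu|+|q|)$ for all such $\nu$ and all $q\in E\cup E'$.

For almost all $z$, one of $\alpha,\alpha'$ lies outside the exceptional set of Lemma 21 for this radius. By symmetry, suppose it is $\alpha$. Let $q\in E$ be the resulting vector, and put $\hat q=(q,1)$.

Apply (3) with $p'=\pi\hat q$. The point $\omega+i\nu$ belongs to some $G_j$. Put $\omega'=\omega+i\nu-i'\hat q$. Its first component is within distance $H$ of $\alpha$, so Lemma 21 gives $\omega'+\mathbb N\hat q\subseteq G_j$. In particular, $q$ lies in the cone of the periods of $A_j$, so $\hat q\in\mathbb NP_j$. Since $\pi\omega'=z+o'$, this is the required hit. ∎
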